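# A short proof of Lascoux's formula for norms in the Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascoux proved that norms of products of Jucys–Murphy elements in the Hecke algebra of the symmetric group are described by products of hook Schur functions. We derive his theorem from one elementary lemma about a single coset. Summed over all cosets, the lemma says that a generating function is multiplicative. Applied to two particular cosets, it evaluates each factor. The proof uses only the multiplication rule of the Hecke algebra and the tableau definition of Schur functions. We then deduce Lascoux's results on bases of the centre.

## 1. The theorem

Let $H_n$ be the Hecke algebra of $\mathfrak S_n$ over $\mathbb Z[Q,Q^{-1}]$, with basis $T_w$. Put $\sigma_i=(i,i+1)$ and $T_i=T_{\sigma_i}$. Call $i$ a *recoil* of $w$ if $w^{-1}(i)>w^{-1}(i+1)$. Then $T_iT_w=T_{\sigma_iw}+QT_w$ if $i$ is a recoil of $w$, and $T_iT_w=T_{\sigma_iw}$ otherwise. The scalar product for which the $T_w$ are orthonormal satisfies $(fT_i,g)=(f,gT_i)$.

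A composition $J=(j_1,\dots,j_r)$ of $n$ cuts $\{1,\dots,n\}$ into consecutive blocks. It defines a Young subgroup $\mathfrak S_J$ and a subalgebra $H_J\cong H_{j_1}\otimes\dots\otimes H_{j_r}$, whose pure tensors we write $g_1\times\dots\times g_r$. Let $X_J$ be the set of permutations that increase on each block. These are the minimal representatives of $\mathfrak S_n/\mathfrak S_J$, and $T_dT_u=T_{du}$ for $d\in X_J$ and $u\in\mathfrak S_J$. The *norm* of $g\in H_J$ is
$$\mathcal N_J(g)=\sum_{d\in X_J}T_d\,g\,T_{d^{-1}}.$$

For a composition $K$ of $n$ with $\ell(K)$ parts, let $A(K)$ be the set of $i$ such that $i$ and $i+1$ lie in the same block. Thus $|A(K)|=n-\ell(K)$. Let $\zeta_K$ be the product of the $T_i$, $i\in A(K)$, in decreasing order of $i$. Let $L[K]$ be the sum of the $T_w$ such that every $i\in A(K)$ is a recoil of $w$.

Finally, put $\zeta_k=T_{k-1}\cdots T_1$ and $\xi_k=T_{k-1}\cdots T_1T_1\cdots T_{k-1}$, and set
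$$E_n(z)=(1+z\zeta_2)\cdots(1+z\zeta_n),\qquad E_n^\xi(z)=(1+z\xi_2)\cdots(1+z\xi_n).$$
Write $E_J=E_{j_1}(z_1)\times\dots\times E_{j_r}(z_r)$, and define $E_J^\xi$ in the same way. The main theorem of Lascoux's paper is the following.

**Theorem 1** ([L, Theorem 9]). *For all compositions $J,K$ of $n$,*
$$\Big(\sum_{d\in X_J}T_dE_J,\ L[K]\Big)=Q^{\ell(K)-n}\big(\mathcal N_J(E_J^\xi),\ \zeta_K\big),$$
*and this polynomial in $z_1,\dots,z_r$ is the coefficient of the monomial function $m_K$ in*
$$\prod_{a=1}^r\Big(s_{1^{j_a}}+z_a\,s_{2,1^{j_a-2}}+\dots+z_a^{j_a-1}s_{j_a}\Big).$$

### Previous work

Francis and Jones [FJ] expanded Jones's basis of the centre [J] in the basis of Geck and Rouquier [GR]. This corresponds to the case $z_a=-1$. Their proof uses double cosets and a Mackey decomposition.

Lascoux's proof of the full theorem has five steps:

1. a formula for the diagonal entries of multiplication by $\zeta_K$ (his Lemma 4, whose proof is left to the reader);
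2. square roots of monomials in the $\xi_k$ (Lemma 5);
3. a resulting count of permutations by recoils (Theorem 6);
4. an expansion in ribbon functions of the Solomon module (Proposition 8);
5. the quoted theorem that the resulting scalar products can be computed with commutative symmetric functions (compare [G]).

Wan and Wang [WW] gave simpler derivations of two specializations, Lascoux's Theorems 10 and 12. They show that norms correspond to products under a Frobenius map on the centres. Their proof of this fact relies on Lascoux's Theorems 6 and 7, and they remark that they cannot derive it without his results. Trinh and Williams [TW] use Springer theory to extend the formulas for the lowest and highest coefficients in $z$ to all Weyl groups. I know of no earlier proof of the whole of Theorem 1 other than Lascoux's.

### What is new

Section 2 is a complete proof of Theorem 1 that assumes none of these results. It uses no square roots, ribbons, noncommutative symmetric functions, double cosets or characters. It does not even need the $\xi_k$ to commute.

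The simplification comes from treating a single term $T_d\,g\,T_{d^{-1}}$ of the norm, for arbitrary $g$. Multiplication by $\xi_n$ produces a term of exactly this form. So one lemma handles both the norm and the Jucys–Murphy elements. The proof also extends the multiplicativity theorem of Wan and Wang from the centres to the whole Hecke algebras (Proposition 3).

Some ingredients are familiar. Formula (1) below is Deodhar's lemma [GP, §2.1]. The observation that a swap cannot be undone underlies Ram's computation of traces on tensor space [R]. The case $J=(1^n)$ of our lemma gives Lascoux's Lemma 4. The first half of Proposition 3 is the shuffle rule for quasisymmetric functions (see [G]). The value for $E_n^\xi$ in (2) amounts to [FG, Proposition 7.4]. All of these are proved here as needed.

## 2. Proof of Theorem 1

For $A\subseteq\{1,\dots,n-1\}$, let $L_A$ be the sum of the $T_w$ such that every $i\in A$ is a recoil of $w$. Let $Z_A$ be the product of the $T_i/Q$, $i\in A$, in decreasing order. Thus $L_{A(K)}=L[K]$ and $Z_{A(K)}=Q^{\ell(K)-n}\zeta_K$.

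### One coset

Encode $d\in X_J$ by the word $c_1\cdots c_n$, where $c_i$ is the index of the block containing $d^{-1}(i)$. This is a bijection from $X_J$ to the rearrangements of $1^{j_1}\cdots r^{j_r}$. Indeed, if $c_i$ is the $p$-th occurrence of the letter $a$, then $d^{-1}(i)$ is the $p$-th element of block $a$.

If $c_i\ne c_{i+1}$, then $\sigma_id$ lies in $X_J$, and its word is obtained by swapping these two letters. If $c_i=c_{i+1}$, then $d^{-1}(i+1)=d^{-1}(i)+1$, so $\sigma_id=d\sigma_{d^{-1}(i)}$. Write $T_p^{(a)}$ for the $p$-th generator of the $a$-th factor of $H_J$. The multiplication rule becomes
$$T_iT_d=\begin{cases}T_{\sigma_id}&\text{if }c_i<c_{i+1},\\ T_{\sigma_id}+QT_d&\text{if }c_i>c_{i+1},\\ T_d\,T_p^{(a)}&\text{if }c_i=c_{i+1}\text{ and $c_i$ is the $p$-th letter }a.\end{cases}\tag{1}$$

**Lemma 2.** *Let $d\in X_J$ have word $c$, let $g=g_1\times\dots\times g_r\in H_J$, and let $A\subseteq\{1,\dots,n-1\}$. If $c_i\ge c_{i+1}$ for all $i\in A$, then*
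$$(T_d\,g,\ L_A)=\prod_a(g_a,L_{A_a}),\qquad (T_d\,g\,T_{d^{-1}},\ Z_A)=\prod_a(g_a,Z_{A_a}).$$
*Here $A_a$ is the set of $p$ such that the $p$-th and $(p+1)$-th letters $a$ of $c$ occupy positions $i,i+1$ with $i\in A$. If $c_i<c_{i+1}$ for some $i\in A$, both left-hand sides vanish.*

*Proof.* For the first formula we may take $g=T_u$ with $u=u_1\times\dots\times u_r$. If $c_i$ is the $p$-th letter $a$, then $(du)^{-1}(i)$ is the $u_a^{-1}(p)$-th element of block $a$. So in the three cases of (1), respectively, $i$ is a recoil of $du$ never, always, and exactly when $p$ is a recoil of $u_a$. This proves the assertions about $L_A$.

The second left-hand side equals $(T_dg,\,Z_AT_d)$, so we need only the component of $Z_AT_d$ in $T_dH_J$. Expand $Z_AT_d$ by (1), one factor at a time. A swap at $i$ changes the sum of the first $i$ letters of the word, and no step with another index changes that sum. Each index occurs at most once, so a term involving a swap cannot end in $T_dH_J$.

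Without swaps, the factor $T_i/Q$ contributes $0$, $1$ or $T_p^{(a)}/Q$ in the three cases of (1). These contributions keep their order, so $p$ decreases for each fixed $a$. The component is therefore $0$ if the first case occurs, and $T_d(Z_{A_1}\times\dots\times Z_{A_r})$ otherwise. ∎

### Summing over all cosets

Now allow $K=(k_1,k_2,\dots)$ to be any sequence of nonnegative integers with sum $n$. Zero parts give empty blocks, and $\ell(K)$ counts the nonzero parts. Put $y^K=y_1^{k_1}y_2^{k_2}\cdots$. For $g\in H_n$ define
$$\alpha(g)=\sum_K(g,L_{A(K)})\,y^K,\qquad \beta(g)=\sum_K(g,Z_{A(K)})\,y^K.$$

**Proposition 3.** *For every $g=g_1\times\dots\times g_r\in H_J$,*
$$\alpha\Big(\sum_{d\in X_J}T_d\,g\Big)=\prod_a\alpha(g_a),\qquad \beta\big(\mathcal N_J(g)\big)=\prod_a\beta(g_a).$$

*Proof.* Apply Lemma 2 with $A=A(K)$. The words that contribute are those that weakly decrease on each block of $K$. Such a word is determined by how often each letter occurs in each block. Let $K^a$ list these numbers for the letter $a$. The contributing words then correspond bijectively to the decompositions $K=K^1+\dots+K^r$ in which $K^a$ has sum $j_a$.

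Within a block of $K$ equal letters are consecutive, so $A_a=A(K^a)$. Summing Lemma 2 over the decompositions gives exactly the coefficient of $y^K$ in each product. ∎

### Two particular cosets

We claim that for all $A\subseteq\{1,\dots,n-1\}$,
$$(E_n(z),L_A)=(E_n^\xi(z),Z_A)=z^{|A|}(1+z)^{n-1-|A|}.\tag{2}$$
This is clear for $n=1$. For $n\ge2$, let $d=\sigma_{n-1}\cdots\sigma_1$. This is the element of $X_{(1,n-1)}$ with word $2\cdots21$. We have $\zeta_n=T_d$ and $\xi_n=T_dT_{d^{-1}}$. The third case of (1) gives $(g\times1)T_d=T_d(1\times g)$ for $g\in H_{n-1}$. Hence
$$\begin{aligned}E_n&=E_{n-1}\times1+z\,T_d\,(1\times E_{n-1}),\\ E_n^\xi&=E_{n-1}^\xi\times1+z\,T_d\,(1\times E_{n-1}^\xi)\,T_{d^{-1}}.\end{aligned}$$

Let $f_n(A)$ denote either scalar product in (2), and put $B=A\setminus\{n-1\}$. Apply Lemma 2 to each summand.

- The first belongs to the identity of $X_{(n-1,1)}$, with word $1\cdots12$. It contributes $0$ if $n-1\in A$, and $f_{n-1}(B)$ otherwise.
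- The second has word $2\cdots21$ and always contributes $zf_{n-1}(B)$.

So $f_n(A)$ equals $zf_{n-1}(B)$ if $n-1\in A$, and $(1+z)f_{n-1}(B)$ otherwise. This proves (2).

### Conclusion

A semistandard tableau of hook shape and content $K$ has its smallest letter in the corner. It is determined by the other entries of its first column, which form an arbitrary subset of the remaining $\ell(K)-1$ distinct letters. A subset of size $t$ gives the shape $(n-t,1^t)$. The coefficient of $y^K$ in $\sum_t z^{n-1-t}s_{n-t,1^t}$ is therefore
$$\sum_t\binom{\ell(K)-1}{t}z^{n-1-t}=z^{n-\ell(K)}(1+z)^{\ell(K)-1}.$$
This is the value in (2) for $A=A(K)$. Thus
$$\alpha(E_n(z))=\beta(E_n^\xi(z))=s_{1^n}+z\,s_{2,1^{n-2}}+\dots+z^{n-1}s_n.\tag{3}$$
Apply Proposition 3 to $E_J$ and $E_J^\xi$, and take the coefficient of $y^K$. This proves Theorem 1. ∎

**Example.** For $J=(3,2)$ and $K=(4,1)$, the contributing words are $2111|2$ and $2211|1$. They give
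$$z_1^2(1+z_2)+z_1(1+z_1)z_2=z_1^2+z_1z_2+2z_1^2z_2,$$
as in Lascoux's example.

## 3. The transition matrices

The proof of the main theorem is complete. The last two sections derive Lascoux's results on bases of the centre.

As in [L], extend scalars to a commutative $\mathbb Q$-algebra in which $q$ and $Q=q-q^{-1}$ are invertible. Write $E2M$ for the matrix whose rows expand the $e_\lambda$ in the $m_\mu$, and similarly for the other classical bases. We use two standard facts.

- **The Geck–Rouquier basis** ([GR], [GP, §8.2]). The centre of $H_n$ has a basis $(\Gamma_\lambda)_{\lambda\vdash n}$ with the following property. If $w$ has minimal length in its conjugacy class, then $(\Gamma_\lambda,T_w)$ is $1$ when $w$ has cycle type $\lambda$, and $0$ otherwise.
- **Jucys–Murphy elements.** The elements $\xi_1=1,\xi_2,\dots,\xi_n$ commute, and symmetric polynomials in them are central (see [FG, §1]). Their product is the full twist $T_\omega^2$, where $\omega$ is the longest permutation.

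The element $\zeta_K$ is $T_w$ for a permutation of minimal length with cycle type $K$. Hence
$$\beta(\Gamma_\lambda)=Q^{\ell(\lambda)-n}m_\lambda.\tag{4}$$
So $\beta$ maps the centre of $H_n$ isomorphically onto the symmetric functions of degree $n$.

Norms of central elements are central [J], as (1) also shows. Write (1) as $T_iT_d=\sum_{e\in X_J}T_eM_{ed}$. The matrix $M$ is symmetric, and each entry is a scalar or a generator of $H_J$. Applying the anti-automorphism $T_w\mapsto T_{w^{-1}}$ gives $T_{e^{-1}}T_i=\sum_dM_{ed}T_{d^{-1}}$. Therefore
$$T_i\,\mathcal N_J(g)-\mathcal N_J(g)\,T_i=\sum_{d,e}T_e\,(M_{ed}\,g-g\,M_{ed})\,T_{d^{-1}},$$
which vanishes when $g$ is central in $H_J$.

Put $x_k=(\xi_k-1)/Q$ and $\pi_n=x_2\cdots x_n$. The element $\pi_n$ is central because it equals $e_{n-1}(x_1,\dots,x_n)$. Let $\pi_\lambda=\pi_{\lambda_1}\times\pi_{\lambda_2}\times\cdots$, which is Lascoux's $e_{\lambda^\natural}$. Let $\omega_\lambda$ be the longest element of $\mathfrak S_\lambda$, and let $D=\operatorname{diag}(Q^{n-\ell(\lambda)})$.

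**Corollary 4** ([L, Theorems 7, 10, 12], [FJ]). *Each of the families $\mathcal N_\lambda(1)$, $\mathcal N_\lambda(T_{\omega_\lambda}^2)$ and $\mathcal N_\lambda(\pi_\lambda)$, for $\lambda\vdash n$, is a basis of the centre. Their matrices in the basis $\Gamma_\mu$ are, respectively,*
$$E2M\cdot D,\qquad H2M\cdot D,\qquad D^{-1}\cdot P2M\cdot D.$$

*Proof.* The lowest and highest coefficients of (3) give $\beta(1)=e_n$ and $\beta(T_\omega^2)=h_n$. At $z=-1$, formula (2) gives $\beta(E_n^\xi(-1))=(-1)^{n-1}p_n$. Since $E_n^\xi(-1)=(-Q)^{n-1}\pi_n$, we get $\beta(\pi_n)=Q^{1-n}p_n$.

By Proposition 3, the three families map to the bases $e_\lambda$, $h_\lambda$ and $Q^{\ell(\lambda)-n}p_\lambda$. Now compare with (4). ∎

## 4. The remaining bases and their characters

Assume also that $[k]=(q^k-q^{-k})/Q$ is invertible for $1\le k\le n$. With $\operatorname{inv}(u)$ the length of $u$, put
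$$\square_J=\sum_{u\in\mathfrak S_J}q^{\operatorname{inv}(u)}T_u,\qquad \nabla_J=\sum_{u\in\mathfrak S_J}(-q)^{-\operatorname{inv}(u)}T_u.$$
Each generator of $H_J$ acts on these elements from either side by $q$ and $-q^{-1}$ respectively. So both are central in $H_J$.

For $\mu\vdash n$, let $c(\mu)$ be the sum of the contents of its boxes, and let $h(b)$ be the hook length of a box $b$. Define
$$D_1=\operatorname{diag}\Big(\prod_a\frac1{[\lambda_a]}\Big),\qquad D_2=\operatorname{diag}\Big(q^{c(\mu)}\,n!\prod_{b\in\mu}\frac{[h(b)]}{h(b)}\Big).$$

**Corollary 5** ([L, Theorems 16, 17]). *The families $\mathcal N_\lambda(\square_\lambda)$ and $\mathcal N_\lambda(\nabla_\lambda)$ are bases of the centre. The matrices of irreducible character values of $\mathcal N_\lambda(\square_\lambda)$, $\mathcal N_\lambda(\nabla_\lambda)$ and $\mathcal N_\lambda(\pi_\lambda)$ are, respectively,*
$$H2S\cdot D_2,\qquad E2S\cdot D_2,\qquad D_1\cdot P2S\cdot D_2.$$

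*Proof.* Let $\theta$ be the algebra endomorphism of the symmetric functions given by $p_k\mapsto[k]Q^{1-k}p_k$. It is invertible in degree $n$. The coefficient of $y^K$ in $\beta(\square_m)$ is $(q/Q)^{m-\ell(K)}$, so
$$1+\sum_{m\ge1}\beta(\square_m)=\prod_i\frac{1-q^{-1}y_i/Q}{1-qy_i/Q}=\exp\sum_{k\ge1}\frac{\theta(p_k)}k.$$
Thus $\beta(\square_m)=\theta(h_m)$. Replacing $q$ by $-q^{-1}$ fixes $Q$ and multiplies $[k]$ by $(-1)^{k-1}$, so $\beta(\nabla_m)=\theta(e_m)$.

On the centre put $\Psi=\theta^{-1}\beta$; this is the Frobenius map of [WW]. Proposition 3 gives
$$\Psi(\mathcal N_\lambda(\square_\lambda))=h_\lambda,\qquad \Psi(\mathcal N_\lambda(\nabla_\lambda))=e_\lambda,\qquad \Psi(\mathcal N_\lambda(\pi_\lambda))=\frac{p_\lambda}{\prod_a[\lambda_a]}.\tag{5}$$
In particular, the first two families are bases.

For the characters it suffices to work over $\mathbb Q(q)$ and then specialize. There $H_n$ is split semisimple, with irreducible characters $\chi^\mu$ of degrees $f^\mu=n!/\prod_bh(b)$. We use two further standard facts [GP, §§7.2, 9.1].

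- The element $C_\mu=\sum_w\chi^\mu(T_w)T_{w^{-1}}$ is a nonzero scalar $\kappa_\mu$ times the primitive central idempotent of $\chi^\mu$.
- Young's rule holds: the character induced from the character $T_i\mapsto q$ of $H_\lambda$ is $\sum_\mu K_{\mu\lambda}\chi^\mu$, where the $K_{\mu\lambda}$ are the Kostka numbers.

In the basis $T_d\otimes1$ of this induced module, the trace of $T_w$ is
$$\sum_{d\in X_\lambda}(T_wT_d,\ T_d\square_\lambda)=(T_w,\ \mathcal N_\lambda(\square_\lambda)).$$
The element $\mathcal N_\lambda(\square_\lambda)$ is fixed by $T_w\mapsto T_{w^{-1}}$, so it equals $\sum_\mu K_{\mu\lambda}C_\mu$. Since $h_\lambda=\sum_\mu K_{\mu\lambda}s_\mu$ and the Kostka matrix is invertible, (5) gives $\Psi(C_\mu)=s_\mu$. Hence, for every central $g$,
$$\chi^\mu(g)=f^\mu\kappa_\mu\,\langle\Psi(g),s_\mu\rangle,\tag{6}$$
where the Schur functions are orthonormal for $\langle\ ,\ \rangle$.

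To find $\kappa_\mu$, take $g=1$ in (6). Expanding in powers of $q^{-1}$, we have $\theta^{-1}(p_k)=Q^k\,p_k(q^{-1},q^{-3},\dots)\,p_k$. The dual Cauchy identity and the principal specialization of Schur functions [M, I (4.3′) and I.3, Example 2] give
$$\frac1{\kappa_\mu}=\langle\theta^{-1}(e_n),s_\mu\rangle=Q^n s_{\mu'}(q^{-1},q^{-3},\dots)=\frac{q^{-c(\mu)}}{\prod_{b\in\mu}[h(b)]}.$$
So $D_2=\operatorname{diag}(f^\mu\kappa_\mu)$, and the three matrices follow from (5) and (6). ∎
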